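\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Eigenvalue counting for random band matrices]
{A counting proof of Poisson statistics and smoothness of the density of
states for fixed-width random band matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brodie and Hislop showed that one-dimensional random band matrices of fixed
width have a smooth density of states, and that their local eigenvalue
statistics at every energy is Poisson with this density as its intensity. We
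give a short, self-contained proof of their theorem, under slightly weaker
hypotheses. We write the eigenvalue counting function as a sum, over
subintervals of the index set, of terms with values in $\{-1,0,1\}$, and show
that the probability that a term is nonzero is exponentially small in the
length of its interval. Both conclusions follow from this bound and the Wegner
and Minami estimates. All three are proved here, using real energies only.
\end{abstract}

\maketitle
\tableofcontents

\section{Statement of the problem and main result}\label{sec:intro}

The eigenvalues of a one-dimensional random band matrix (RBM) are expected to
have Poisson local statistics when the width of the band is small compared with
the square root of the size. The basic case is that of a fixed width. It was
settled by Brodie and Hislop \cite{bh}, who also identified the intensity with
the density of states and proved that this function is smooth. In this paper, we
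derive their theorem from elementary facts about counting eigenvalues.

Fix an integer $L\ge0$. Let $v_{ij}=v_{ji}$, for $i,j\in\Z$, be real random
variables that are independent and identically distributed apart from the
symmetry, and set
\begin{equation}\label{eq:model}
H_{ij}=\begin{cases}(2L+1)^{-1/2}\,v_{ij}&\text{if }|i-j|\le L,\\
0&\text{if }|i-j|>L.\end{cases}
\end{equation}
For a finite set $\Lambda\subset\Z$, we write $H_\Lambda=(H_{ij})_{i,j\in\Lambda}$.
The RBM of size $2N+1$ and width $2L+1$ is $H_L^N:=H_{[-N,N]}$.

Poisson statistics in the localized regime go back to Molchanov \cite{molchanov}
and Minami \cite{minami}. The proof in \cite{bh} follows Minami's scheme. It
takes Schenker's localization theorem \cite{schenker} on bounded energy
intervals as an input, and extends it to large energies by the decoupling lemmas
of \cite{am} and to complex energies by subharmonicity. It then controls the
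density of states by comparing resolvents in different volumes, in the manner of
Dolai, Krishna, and Mallick \cite{dkm}.

Later work has concentrated on growing widths. Hislop and Krishna \cite{hk}
obtained Poisson limit points for Gaussian entries and widths $N^\alpha$ with
$\alpha<\frac17$. Fan and Zou \cite{fz} proved Poisson convergence in the bulk
for a Gaussian block model of width $W$ with $W^2\log N\ll N$, a range that
includes fixed $W$. They also follow Minami's scheme, with the localization
theorem of Drogin \cite{drogin} and local semicircle laws as inputs. For
discrete Schr\"odinger operators on $\Z$ with bounded potentials, Han \cite{han}
gave a different argument, based on Sturm oscillation and the theorems of
Furstenberg and Le~Page.

\subsection{The main result for fixed-width RBM}

We make the following assumption throughout.

\medskip\noindent
\textbf{Assumption 1:} \textit{The variables $v_{ij}$ have a density $\rho$ with
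$\int|x|\rho(x)\,dx<\infty$. For some integer $k\ge1$, we have $\rho\in C^k(\R)$
and $\rho^{(m)}\in L^1(\R)\cap L^\infty(\R)$ for $0\le m\le k$.}
\medskip

This is implied by Assumption 1 of \cite{bh}, with the same $k$. There one also
requires $k\ge2$, moments up to order $k+1$, and decay of $\widehat\rho$. We
place no condition on the support of $\rho$.

The local integrated density of states, and the eigenvalue point process
centered at $E_0\in\R$, are
\[
N_L^N(E):=\frac{\E\,\#\{j:E_j\le E\}}{2N+1},\qquad
\xi_{N,L}:=\sum_j\delta_{(2N+1)(E_j-E_0)},
\]
where the $E_j$ are the eigenvalues of $H_L^N$, repeated according to
multiplicity. The next theorem contains \cite[Theorem 1.1]{bh}, along with the
uniform convergence of the densities proved in that paper.

\begin{theorem}\label{thm:main}
Let $L\ge0$ be fixed, and suppose that Assumption 1 holds.
\begin{enumerate}
\item[(i)] The integrated density of states $N_L^\infty:=\lim_{N\to\infty}N_L^N$
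exists. The functions $N_L^N$ and $N_L^\infty$ belong to $C^k(\R)$, and
\[
\big\|(N_L^N-N_L^\infty)^{(m)}\big\|_\infty\le\frac{C}{2N+1},\qquad0\le m\le k.
\]
In particular, the density of states $n_L^\infty:=(N_L^\infty)'$ belongs to
$C^{k-1}(\R)$ and is the uniform limit of $n_L^N:=(N_L^N)'$.
\item[(ii)] For every $E_0\in\R$, the process $\xi_{N,L}$ converges in
distribution, as $N\to\infty$, to the Poisson point process with intensity
measure $n_L^\infty(E_0)\,ds$.
\end{enumerate}
\end{theorem}

In part (ii), point measures carry the vague topology, and the limit is the
empty process if $n_L^\infty(E_0)=0$.

\subsection{The method and its sources}

By inclusion--exclusion, the number of eigenvalues of $H_L^N$ in $(-\infty,E]$
is a sum of terms $\Delta_\Gamma(E)\in\{-1,0,1\}$, one for each interval
$\Gamma\subset[-N,N]$, where $\Delta_\Gamma$ depends only on $H_\Gamma$. Our
central estimate is
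\[
\sup_{E\in\R}\E|\Delta_\Gamma(E)|\le Ce^{-c|\Gamma|}.
\]
Part (i) follows because the derivatives of $\E\Delta_\Gamma$ grow at most
polynomially in $|\Gamma|$, so that by interpolation they too are exponentially
small. For part (ii), we cut $[-N,N]$ into pieces and discard the intervals that
cross a cut. What remains is exactly the counting function of a direct sum of
independent matrices. Thus the proof needs no complex energies, no separate
argument at large energies, no comparison of resolvents in different volumes,
and no localization bounds for modified ensembles.

The central estimate is proved by Schenker's method \cite{schenker}, whose
guiding idea he attributes to Aizenman: factor the Green's function into Schur
complements, and compare two fractional moments. Producing the gain by rescaling
blocks is also a known device; see \cite{schenker,cs,cpss,drogin}. Those papers
estimate the gain quantitatively. At fixed width, we observe that the strictness
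of the Cauchy--Schwarz inequality and Fatou's lemma suffice, and that they cover
all energies and all densities in Assumption 1 at once.

The other ingredients have precedents as well. Counting eigenvalues by Schur
complements goes back at least to Dean and Martin \cite{dm}, and our expansion
is a one-dimensional instance of the finite lattice method \cite{de}. Goldstein
and Schlag \cite{gs} deduced regularity from exponentially accurate combinations
of finite-volume quantities. The transfer of energy derivatives to $\rho$ is as
in \cite{wegner,dkm,bh}, and the final passage from independent pieces to a
Poisson process is as in \cite{minami}. Our contribution is to obtain both parts
of the theorem from the one bound on $\Delta_\Gamma$.

The method does not track the dependence of the constants on $L$. It is also
one-dimensional, and we do not treat the companion result of \cite{bh} for
Schr\"odinger operators on graphs.

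\subsection{Contents of the paper}

Section \ref{sec:fund} contains the Wegner and Minami estimates and the
expansion. The central estimate is proved in section \ref{sec:loc}. The two
parts of Theorem \ref{thm:main} are proved in sections \ref{sec:dos} and
\ref{sec:les}. The appendix recalls the linear algebra that we use.

From now on, we absorb the factor $(2L+1)^{-1/2}$ into $v_{ij}$, which preserves
Assumption 1, and we put $D:=\|\rho\|_\infty$. The constants $C,c>0$ depend only
on $L$, $k$, and $\rho$, and need not be the same at each occurrence.

\section{Fundamentals: Counting estimates and the interval expansion}
\label{sec:fund}

For a real symmetric matrix $M$, let $\nu(M)$ be the number of its eigenvalues
in $(-\infty,0]$. In this section, we use only two properties of $\nu$, recalled
in Lemma \ref{lem:interlace}: it is nonincreasing in $M$, and deleting a row and
the corresponding column lowers it by $0$ or $1$.

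\subsection{Wegner and Minami estimates}

These estimates are due to Wegner \cite{wegner} and Minami \cite{minami}. The
proof below shifts the diagonal entries one at a time, as in \cite{stollmann},
and then uses the interlacing idea of Combes, Germinet, and Klein \cite{cgk}.

\begin{prop}\label{prop:wm}
Let $M$ be a random real symmetric $\ell\times\ell$ matrix. Suppose that its
diagonal entries are independent of one another and of the off-diagonal part,
and have densities bounded by $D_0$. Then the number $X$ of eigenvalues of $M$
in $I=(a,b]$ satisfies
\begin{equation}\label{eq:wm}
\E X\le D_0\ell|I|,\qquad\E\{X(X-1)\}\le(D_0\ell|I|)^2.
\end{equation}
In particular, for each $E\in\R$, the matrix $M-E$ is almost surely invertible,
and
\begin{equation}\label{eq:tail}
\P\{\|(M-E)^{-1}\|>\tau\}\le2D_0\ell/\tau,\qquad\tau>0.
\end{equation}
\end{prop}

\begin{proof}
Pass from $M-a$ to $M-b$ by lowering the diagonal entries by $|I|$, one after
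another, and let $X_j$ be the increase of $\nu$ at step $j$. Then
$X=\sum_jX_j$. Fix all entries except $v=M_{jj}$. The value $h(v)$ of $\nu$ just
before step $j$ is nonincreasing in $v$ and is confined to two consecutive
integers. Hence $X_j=h(v-|I|)-h(v)$ is either identically zero or the indicator
of an interval of length $|I|$. Its average over $v$ is at most $D_0|I|$, which
proves the first bound.

Let $X^{(j)}$ be the number of eigenvalues in $I$ after row and column $j$ are
deleted. It does not depend on $M_{jj}$, and $X-1\le X^{(j)}$. Therefore
\[
\E\{X(X-1)\}\le\sum_j\E\{X_jX^{(j)}\}\le D_0|I|\sum_j\E X^{(j)}
\le(D_0\ell|I|)^2.
\]
Finally, the event in \eqref{eq:tail} requires an eigenvalue within $1/\tau$
of $E$.
\end{proof}

\subsection{The interval expansion}

Let $\cN_\Lambda(E):=\nu(H_\Lambda-E)$, with $\cN_\emptyset=0$. For an interval
of integers $[x,y]$, understood to be empty if $x>y$, define
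\begin{equation}\label{eq:Delta}
\Delta_{[x,y]}:=\big(\cN_{[x,y]}-\cN_{[x+1,y]}\big)
-\big(\cN_{[x,y-1]}-\cN_{[x+1,y-1]}\big).
\end{equation}
Each bracket equals $0$ or $1$, so $|\Delta_{[x,y]}|\le1$. If $x$ and $y$ range
over a finite interval $\Lambda$, the sum of \eqref{eq:Delta} telescopes in both
variables, and we obtain
\begin{equation}\label{eq:expansion}
\cN_\Lambda(E)=\sum_{\Gamma\subset\Lambda}\Delta_\Gamma(E).
\end{equation}
Here and below, $\Gamma$ denotes a nonempty finite interval of integers.

\section{A localization bound for the terms of the expansion}\label{sec:loc}

In this section, we prove the central estimate.

\begin{theorem}\label{thm:decay}
For every interval $\Gamma$ and every $E\in\R$, we have
$\E|\Delta_\Gamma(E)|\le Ce^{-c|\Gamma|}$.
\end{theorem}

If $L=0$, then $\Delta_\Gamma=0$ whenever $|\Gamma|\ge2$. So let $L\ge1$. By
translation invariance and the bound $|\Delta_\Gamma|\le1$, we may take
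$\Gamma=[1,\ell]$ with $\ell\ge L+2$. We fix $E$. Almost surely, all principal
submatrices of $H_\Gamma-E$ are invertible, so that all the Schur complements
below exist and are invertible.

\subsection{Reduction to the coupling between the endpoints}

Eliminate the interior sites $[2,\ell-1]$ from $H_\Gamma-E$. The resulting Schur
complement, indexed by $\{1,\ell\}$, has the form
\begin{equation}\label{eq:t}
S=\begin{pmatrix}\alpha&t\\t&\beta\end{pmatrix},\qquad
t=-u\,(H_{[2,\ell-1]}-E)^{-1}w,
\end{equation}
where $u$ is the row $(H_{1j})_{1<j<\ell}$ and $w$ is the column
$(H_{j\ell})_{1<j<\ell}$.

\begin{prop}\label{prop:t}
Uniformly in $E\in\R$, we have $\E|t|^{1/4}\le Ce^{-c\ell}$.
\end{prop}

We first show that this proposition implies the theorem.

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Apply Lemma \ref{lem:schur} to the terms of \eqref{eq:Delta}. The contributions
of the interior cancel, leaving
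\[
\Delta_\Gamma(E)=\nu(S)-\nu(\alpha)-\nu(\beta).
\]
If $|\alpha|>|t|$ and $|\beta|>|t|$, then $S$ stays invertible as $t$ is shrunk
to zero, and so $\Delta_\Gamma(E)=0$. Neither $t$ nor $\alpha-v_{11}$ depends on
$v_{11}$. Given the other entries, the event $|\alpha|\le|t|$ therefore has
probability at most $2D|t|$. The same holds for $\beta$, using $v_{\ell\ell}$.
Thus
\[
\E|\Delta_\Gamma(E)|\le2\,\E\min\{1,2D|t|\}\le C\,\E|t|^{1/4}\le Ce^{-c\ell}.
\qedhere
\]
\end{proof}

\subsection{A fractional moment bound for the coupling}

The moment of $|t|$ of order $\frac12$ grows at most linearly in $\ell$. We
show that the Cauchy--Schwarz inequality $(\E|t|^{1/4})^2\le\E|t|^{1/2}$ can be
improved by an exponentially small factor.

\begin{proof}[Proof of Proposition \ref{prop:t}]
1. \emph{A crude bound.} The three factors of $t$ in \eqref{eq:t} are
independent, and $u$ and $w$ each have $L$ nonzero entries. By \eqref{eq:tail},
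\begin{equation}\label{eq:crude}
\E|t|^{1/2}\le C\,\E\|(H_{[2,\ell-1]}-E)^{-1}\|^{1/2}
\le C\Big(1+\int_1^\infty\frac{2D\ell}{x^2}\,dx\Big)\le C\ell.
\end{equation}

\noindent
2. \emph{A product formula.} Divide $[1,\ell-1]$ into consecutive intervals
$I_0,\dots,I_m$ with $1\le|I_0|\le L$ and $|I_1|=\dots=|I_m|=L$. Then
$m=\lfloor(\ell-2)/L\rfloor\ge1$, and $H_\Gamma$ is block tridiagonal with
respect to $I_0,\dots,I_m,\{\ell\}$. For $j\ge1$, let $A_j:=H_{I_j}$, and let
$B_j$ be the block with rows in $I_j$ and columns in $I_{j+1}$. These blocks are
independent copies of two $L\times L$ matrices $A$ and $B$. The matrix $A$ has a
bounded continuous density $p$ on the space of symmetric matrices, and $B$ has a
density on the space of lower triangular matrices.

We eliminate the interior in stages. Eliminating $I_0\setminus\{1\}$ leaves a
diagonal block $U_1$ on $I_1$ and a row $u_1$ joining site $1$ to $I_1$. Both
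depend only on $H_{I_0\cup I_1}$. Eliminating $I_1,I_2,\dots$ in turn gives
\begin{equation}\label{eq:recursion}
U_{j+1}=A_{j+1}-E-B_j^TU_j^{-1}B_j,\qquad u_{j+1}=-u_jU_j^{-1}B_j,
\qquad1\le j<m.
\end{equation}
The last elimination gives $t=-u_mU_m^{-1}w$, where we regard $w$ as a vector
on $I_m$.

Write $B_j=r_j\Theta_j$, where $r_j$ is the Hilbert--Schmidt norm of $B_j$. Then
\[
|t|=Y\prod_{j=1}^{m-1}r_j,\qquad
Y:=\big|u_1U_1^{-1}\Theta_1U_2^{-1}\cdots\Theta_{m-1}U_m^{-1}w\big|.
\]

\noindent
3. \emph{Integrating out the radii.} Let $\sigma$ be the law of $\Theta_j$, and
let $\mu_\Theta$ be the conditional law of $r_j$ given $\Theta_j=\Theta$. Outside
a $\sigma$-null set, which we discard, $\mu_\Theta$ has finite mean and, by
polar coordinates, a density on $(0,\infty)$. For symmetric $L\times L$ matrices
$M,V$ and $0\le s\le1$, define
\[
K_s(M;\Theta,V):=\int_0^\infty r^s\,p\big(V+r^2\Theta^TM\Theta\big)\,
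\mu_\Theta(dr).
\]
Then $K_0(M;\Theta,V)\,\sigma(d\Theta)\,dV$ is a probability measure: it is the
joint law of the direction of $B$ and of $A-B^TMB$, for independent $A$ and $B$.

The triple $Z=(u_1,U_1,w)$ is independent of $(B_j,A_{j+1})_{1\le j<m}$. We change
variables from $A_{j+1}$ to $U_{j+1}$, which by \eqref{eq:recursion} is a
succession of translations. In the new variables, $Y$ does not involve the
$r_j$, and each $r_j$ can be integrated separately:
\begin{equation}\label{eq:moments}
\E|t|^s=\int Y^s\prod_{j=1}^{m-1}K_s(U_j^{-1};\Theta_j,U_{j+1}+E)\,d\lambda,
\end{equation}
where $d\lambda:=\P(dZ)\prod_{j=1}^{m-1}\sigma(d\Theta_j)\,dU_{j+1}$.

All the $K_s$ have the same zero set. Put $Q:=0$ on this set and
$Q:=K_{1/4}^2/K_{1/2}$ elsewhere, so that $K_{1/4}=(K_{1/2}\,Q)^{1/2}$. The
Cauchy--Schwarz inequality for $\lambda$, with \eqref{eq:moments} for $s=\frac14$
and $s=\frac12$, gives
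\begin{equation}\label{eq:cs}
\big(\E|t|^{1/4}\big)^2\le\E|t|^{1/2}\cdot
\int\prod_{j=1}^{m-1}Q(U_j^{-1};\Theta_j,U_{j+1}+E)\,d\lambda.
\end{equation}

\noindent
4. \emph{The kernel $Q$ has mass less than one.} The Cauchy--Schwarz inequality
in $r$ gives $Q\le K_0$. The inequality is strict wherever $K_0>0$, because
$\mu_\Theta$ has no atoms. Hence, for every $M$,
\[
\kappa(M):=\int(K_0-Q)(M;\Theta,V)\,\sigma(d\Theta)\,dV\in(0,1],
\]
and $Q(M;\cdot,\cdot)$ has total mass $1-\kappa(M)$.

Since $p$ is bounded and continuous, each $K_s$ is continuous in $M$ by
dominated convergence. So is $Q$; at the zeros of $K_0$, this follows from
$0\le Q\le K_0$. By Fatou's lemma, $\kappa$ is lower semicontinuous. It therefore
has a minimum $\kappa_0>0$ on the compact set $\{\|M\|\le4DL\}$. The definition
of $\kappa_0$ involves neither $E$ nor $\ell$.

\noindent
5. \emph{Conclusion.} For any $M$, the bound \eqref{eq:tail}, applied with $B$
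fixed, shows that $\|(A-E-B^TMB)^{-1}\|\le4DL$ with probability at least
$\frac12$. Now integrate the last two factors of the product in \eqref{eq:cs}.
With $M=U_{m-2}^{-1}$, and using $Q\le K_0$, the result is
\begin{align*}
\int Q(M;\Theta,U+E)\,\big[1-\kappa(U^{-1})\big]\,\sigma(d\Theta)\,dU
&\le1-\E\,\kappa\big((A-E-B^TMB)^{-1}\big)\\
&\le1-\kappa_0/2.
\end{align*}
This bound is uniform in $M$, so we can repeat it with the preceding pair of
factors, and so on. A leftover factor has integral at most one. Together with
\eqref{eq:crude}, this yields
\[
\big(\E|t|^{1/4}\big)^2\le C\ell\,(1-\kappa_0/2)^{\lfloor(m-1)/2\rfloor}.
\]
As $m=\lfloor(\ell-2)/L\rfloor$, the proposition follows.
\end{proof}

\section{Convergence and smoothness of the density of states}\label{sec:dos}

In this section, we prove part (i) of Theorem \ref{thm:main}. Put
$F_\ell:=\E\,\cN_{[1,\ell]}$ and $f_\ell:=\E\,\Delta_{[1,\ell]}$, with
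$F_0=F_{-1}=0$. By translation invariance, \eqref{eq:Delta} and
\eqref{eq:expansion} give
\begin{equation}\label{eq:Ff}
f_\ell=F_\ell-2F_{\ell-1}+F_{\ell-2},\qquad
F_n=\sum_{\ell=1}^n(n-\ell+1)f_\ell.
\end{equation}

\subsection{Smoothness in finite volume}

We need only a polynomial bound in the volume.

\begin{lemma}\label{lem:finite}
We have $F_\ell\in C^k(\R)$. For $0\le m\le k$, the derivative $F_\ell^{(m)}$ is
Lipschitz with constant at most $C\ell^{m+1}$.
\end{lemma}

\begin{proof}
Let $g(v)$ be the conditional expectation of $\nu(H_{[1,\ell]})$ given that the
diagonal equals $v\in\R^\ell$. This function is bounded. With
$\one=(1,\dots,1)$, put
\begin{gather*}
R_m(v):=(\partial_1+\dots+\partial_\ell)^m\prod_{i=1}^\ell\rho(v_i),\\
G_m(E):=\int g(v-E\one)R_m(v)\,dv=\int g(v)R_m(v+E\one)\,dv.
\end{gather*}
Then $G_0=F_\ell$. Since $R_m\in L^1$ for $m\le k$, the second expression and
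Fubini's theorem give $G_m(E')-G_m(E)=\int_E^{E'}G_{m+1}$ for $m<k$. It remains
to prove the Lipschitz bound for $G_m$.

The function $R_m$ is a sum of $\ell^m$ products $\prod_i\rho^{(m_i)}(v_i)$ with
$\sum_im_i=m$. At most $k$ factors of each product differ from $\rho$. Its
absolute value is therefore at most $C$ times a product of probability
densities, each bounded by
$D_0=\max_{j\le k}\|\rho^{(j)}\|_\infty/\|\rho^{(j)}\|_1$. For $E<E'$, the
difference $g(v-E'\one)-g(v-E\one)\ge0$ is the conditional mean number of
eigenvalues in $(E,E']$. Applying the Wegner estimate \eqref{eq:wm} to each
product, we get $|G_m(E')-G_m(E)|\le C\ell^{m+1}(E'-E)$.
\end{proof}

\subsection{The infinite-volume limit}

Since $N_L^N=F_{2N+1}/(2N+1)$, part (i) of Theorem \ref{thm:main} is contained
in the following statement.

\begin{theorem}\label{thm:dos}
The function $N_L^\infty:=\sum_{\ell\ge1}f_\ell$ belongs to $C^k(\R)$, and
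\[
\big\|(F_n/n-N_L^\infty)^{(m)}\big\|_\infty\le C/n,\qquad n\ge1,\quad0\le m\le k.
\]
\end{theorem}

\begin{proof}
Theorem \ref{thm:decay} gives $\|f_\ell\|_\infty\le Ce^{-c\ell}$. By
\eqref{eq:Ff} and Lemma \ref{lem:finite}, $f_\ell^{(m)}$ is Lipschitz with
constant $C\ell^{m+1}$. We interpolate between these bounds as in the
Landau--Kolmogorov inequality. For $1\le m\le k$ and $h>0$, the difference
quotient
\[
h^{-m}\sum_{i=0}^m(-1)^{m-i}\binom mi f_\ell(E+ih)
\]
is an average of $f_\ell^{(m)}$ over $[E,E+mh]$. Hence
\[
\|f_\ell^{(m)}\|_\infty\le Ch^{-m}e^{-c\ell}+C\ell^{m+1}h.
\]
The choice $h=e^{-c\ell/(m+1)}$ shows that $\|f_\ell^{(m)}\|_\infty$ decays
exponentially in $\ell$. So the series and its first $k$ derivatives converge
uniformly. By \eqref{eq:Ff},
\[
N_L^\infty-\frac{F_n}{n}=\frac1n\sum_{\ell\ge1}\min\{\ell-1,n\}\,f_\ell,
\]
and the stated bound follows from $\sum_\ell\ell\,\|f_\ell^{(m)}\|_\infty<\infty$.
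\end{proof}

\begin{remark}
In \cite{bh}, the density of states is also expressed through the operator $H$
on $\ell^2(\Z)$. The two descriptions agree for the usual reason. Deleting the
entries that join $[-N,N]$ to its complement is a perturbation of rank at most
$4L$. So, by translation invariance, for $z\notin\R$,
\[
\E\langle e_0,(H-z)^{-1}e_0\rangle
=\lim_{N\to\infty}\frac{\E\operatorname{Tr}(H_L^N-z)^{-1}}{2N+1}
=\int\frac{n_L^\infty(x)}{x-z}\,dx.
\]
We do not use this identity.
\end{remark}

\section{Local eigenvalue statistics}\label{sec:les}

In this section, we prove part (ii) of Theorem \ref{thm:main}. Fix $E_0\in\R$,
and put $n=2N+1$ and $q=\lfloor n^{1/4}\rfloor$. Divide $[-N,N]$ into intervals
$\Lambda_1,\dots,\Lambda_q$, each of length $\lfloor n/q\rfloor$ or
$\lceil n/q\rceil$. Let $\xi_i$ be the point process of the eigenvalues of
$n(H_{\Lambda_i}-E_0)$. The processes $\xi_1,\dots,\xi_q$ are independent.

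\subsection{Reduction to independent pieces}

\begin{lemma}\label{lem:cut}
For every bounded interval $J=(a,b]$, there is a constant $C_J$ such that
\[
\E\Big|\xi_{N,L}(J)-\sum_{i=1}^q\xi_i(J)\Big|\le C_J\,n^{-1/4}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:expansion}, the difference is the sum of
\[
\Delta_\Gamma(E_0+b/n)-\Delta_\Gamma(E_0+a/n)
\]
over the intervals $\Gamma\subset[-N,N]$ that lie in no single $\Lambda_i$. At
most $q\ell$ such intervals have length $\ell$. We bound each summand in two
ways: by Theorem \ref{thm:decay}, and by the Wegner estimate for the four terms
of \eqref{eq:Delta}. Its mean absolute value is at most
\[
\min\big\{Ce^{-c\ell},\,4D\ell|J|/n\big\}
\le C_J\,n^{-1/2}\,\ell^{1/2}e^{-c\ell/2}.
\]
Multiplying by $q\ell$ and summing over $\ell$ gives the bound $C_J\,q\,n^{-1/2}$.
\end{proof}

\subsection{The Poisson limit and its intensity}

We use the standard criterion \cite[Section 11.1]{dvj} that point processes on
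$\R$ converge in distribution to a given point process if their Laplace
functionals converge to its Laplace functional at every continuous
$\varphi\ge0$ of compact support. We write $\xi(\varphi):=\int\varphi\,d\xi$.

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
1. With $\psi:=1-e^{-\varphi}$, we must show that
\begin{equation}\label{eq:laplace}
\E e^{-\xi_{N,L}(\varphi)}\longrightarrow e^{-\theta},\qquad
\theta:=n_L^\infty(E_0)\int\psi(s)\,ds.
\end{equation}
Let $J=(a,b]$ contain the support of $\varphi$. The Wegner estimate gives
$\E\xi_{N,L}(J)\le D|J|$. By uniform approximation, we may thus replace
$\varphi$ by a finite nonnegative combination of indicators of intervals
$(a',b']\subset J$. Lemma \ref{lem:cut} and independence then give
\[
\E e^{-\xi_{N,L}(\varphi)}=\prod_{i=1}^q\E e^{-\xi_i(\varphi)}+o(1).
\]

\noindent
2. For numbers $x_j\in[0,1]$, we have
$|\prod_j(1-x_j)-1+\sum_jx_j|\le\sum_{j<j'}x_jx_{j'}$. We apply this to the
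values of $\psi$ at the points of $\xi_i$. By the Minami estimate \eqref{eq:wm},
\[
\big|\E e^{-\xi_i(\varphi)}-1+\E\xi_i(\psi)\big|
\le\E\{\xi_i(J)(\xi_i(J)-1)\}\le\big(D|\Lambda_i||J|/n\big)^2=O(q^{-2}).
\]
By Theorem \ref{thm:dos}, $F_\ell'/\ell$ converges uniformly to the continuous
function $n_L^\infty$. Therefore, uniformly in $i$,
\[
\E\xi_i(\psi)=\frac1n\int\psi(s)\,F_{|\Lambda_i|}'(E_0+s/n)\,ds
=\frac{\theta+o(1)}{q}.
\]
Each of the $q$ factors in step 1 thus equals $1-(\theta+o(1))/q$, uniformly in
$i$. Their product tends to $e^{-\theta}$, which is \eqref{eq:laplace}.
\end{proof}

\appendix
\section{Basic facts on eigenvalue counting}

We recall two classical results on real symmetric matrices; see \cite{hj}.

\begin{lemma}[Monotonicity and interlacing]\label{lem:interlace}
If $M_1\le M_2$, then $\nu(M_1)\ge\nu(M_2)$. If $M'$ is obtained from $M$ by
deleting a row and the corresponding column, then $0\le\nu(M)-\nu(M')\le1$.
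\end{lemma}

\begin{proof}
The number $\nu(M)$ is the largest dimension of a subspace on which
$x^TMx\le0$. Intersecting a subspace with a coordinate hyperplane lowers its
dimension by at most one.
\end{proof}

Let $M=\left(\begin{smallmatrix}U&B\\B^T&A\end{smallmatrix}\right)$ with $U$
invertible. To \emph{eliminate} the indices of $U$ means to pass to the Schur
complement $S=A-B^TU^{-1}B$.

\begin{lemma}[Schur complements]\label{lem:schur}
We have $\nu(M)=\nu(U)+\nu(S)$ and $\det M=\det U\det S$. If all principal
submatrices of $M$ are invertible, then eliminating a set of indices in stages
gives the same result as eliminating it at once.
\end{lemma}

\begin{proof}
The quadratic form of $M$ at $(x,y)$ equals
$(x+U^{-1}By)^TU(x+U^{-1}By)+y^TSy$. So $M$ is congruent to $U\oplus S$ by a
matrix of determinant one, which gives both identities. For the last assertion,
$Sy=z$ is the equation that remains when $x$ is solved for and substituted in
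the system $M(x,y)=(0,z)$. It does not depend on the order in which the
components of $x$ are removed.
\end{proof}

\end{document}
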